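\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\newcommand\PP{\mathbb P}
\newcommand\alphahat{\widehat{\alpha}}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Low Waldschmidt constants of planar point configurations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dumnicki, Szemberg and Tutaj-Gasi\'nska classified in \cite{DST16} the finite
subsets of the projective plane with Waldschmidt constant below $9/4$.
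This note gives a short proof of their theorem, including its boundary case.
We put weights on at most seven points and check that no line and no conic is
too heavy. The only tool is Bezout's Theorem. The argument covers all
Waldschmidt constants below $16/7$ and works in every characteristic.

\medskip\noindent
\textbf{Mathematics Subject Classification}\enspace 14C20 $\cdot$ 14N20 $\cdot$ 13A15
\end{abstract}

\section{Introduction}
A plane curve of low degree can have high multiplicity at all points of a finite
set only if that set is small or special. Bocci and Chiantini \cite{BC11} turned
this principle into a classification theorem for double points. Dumnicki, Szemberg
and Tutaj-Gasi\'nska took up higher multiplicities in \cite{DST13} and the
asymptotic problem in \cite{DST16}.

Let $Z$ be a non-empty finite subset of $\PP^2$ with radical ideal $I$. The
\emph{initial degree} $\alpha(mZ)=\alpha(I^{(m)})$ of the $m$-th symbolic power of
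$I$ is the least degree of an effective divisor with multiplicity at least $m$ at
every point of $Z$. The \emph{Waldschmidt constant} of $Z$ is
$$\alphahat(Z)=\inf_{m\geq 1}\frac{\alpha(mZ)}{m}.$$
We prove the following statement. The two configurations named in it are described
in Definitions \ref{def:star} and \ref{def:quasi}.

\begin{mainthm}
Let $Z$ be a non-empty finite set of points in $\PP^2$ with
$\alphahat(Z)<\frac{16}{7}$. Then one of the following holds:
\begin{itemize}
\item[a)] $Z$ lies on a line, and $\alphahat(Z)=1$, or on a conic, and $\alphahat(Z)\leq 2$;
\item[b)] $Z$ consists of the six points of a $4$-star, and $\alphahat(Z)=2$;
\item[c)] $Z$ consists of the six points of a $3$-quasi star, and $\alphahat(Z)=\frac94$.
\end{itemize}
\end{mainthm}

Since $9/4<16/7$, this yields the main theorem of \cite{DST16}.

\begin{maincor}[Dumnicki, Szemberg, Tutaj-Gasi\'nska]
If $\alphahat(Z)<\frac94$, then $Z$ is as in \textup{a)} or \textup{b)}.
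If $\alpha(mZ)/m=\frac94$ for some $m$, then $Z$ is a $3$-quasi
star.\footnote{The arXiv version of \cite{DST16} prints the last hypothesis as
$\alpha(I^{(m)})=9/4$. Its proof shows that the quotient by $m$ is meant.}
\end{maincor}

The proof in \cite{DST16} introduces the Bezout decomposition of a divisor, shows
that it is unique, and then analyses a system of linear inequalities for its
coefficients in each of six cases. Sets with $\alphahat(Z)=2$ were studied further
in \cite{MH16}. Farnik et al.\ \cite[Theorem 2.3]{FGHLMS17} extended the
classification over $\mathbb C$ to all values below $5/2$, so over $\mathbb C$ the
statement of our Main Theorem is known. For up to eight points their proof refers
to Harbourne's unpublished list of Waldschmidt constants, which rests on the
classification of configuration types in \cite{GHM09}. Huynh, Linh and Long
\cite{HLL24} recomputed several of these constants, among them $16/7$, by Bezout
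decompositions.

The contribution of this note is the proof, which needs no decomposition algorithm,
no systems of inequalities and no list of configuration types. Its starting point is
standard: a nef class on the blow-up of $Z$ bounds $\alphahat(Z)$ from below, see
e.g.\ \cite[Section 3]{BDHHSS} and \cite{Bae18}. A related analytic argument is due
to Coman \cite{Com06}, who estimates Lelong numbers with Green functions chosen
according to how many points lie on a line or a conic. We build the nef classes
from blocks of at most five and at most two points, so that only lines and conics
have to be tested. Two patterns of blocks then exclude all sets not listed in the
Main Theorem.

The ground field is algebraically closed, of arbitrary characteristic.

\section{Preliminaries and an auxiliary result}
By a conic we mean any effective divisor of degree $2$. Any five points lie on a
conic, and an irreducible conic is smooth. We write $L_{PQ}$ for the line through
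$P$ and $Q$. Bezout's Theorem \cite[Section 5.3]{Ful} is used in the following form:
if an irreducible curve $\Gamma$ is not a component of an effective divisor $G$, then
\begin{equation}\label{eq:bezout}
\sum_{P\in \Gamma\cap G}\mult_P\Gamma\;\leq\;\deg G\cdot\deg\Gamma .
\end{equation}

\begin{definition}[$4$-star]\label{def:star}
A \emph{$4$-star} is the set of the six intersection points of four lines, no three
of which are concurrent.
\end{definition}

\begin{definition}[$3$-quasi star]\label{def:quasi}
A \emph{$3$-quasi star} is a set of six distinct points $A,B,C,D,E,F$ such that
$A,B,C$ are not collinear, $D\in L_{BC}$, $E\in L_{CA}$, $F\in L_{AB}$, and $D,E,F$
are not collinear.
\end{definition}

\subsection{Blocks and weights}
Choose $a$ subsets of $Z$ with at most five points each and $b$ subsets with at most
two points each, where $a+b\geq1$. We call them \emph{blocks}; they may overlap.
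The \emph{weight} $w(P)$ of a point is the number of blocks containing it. The weight
$w(X)$ of a subset $X\subset\PP^2$ is the sum of the weights of the points of
$X\cap Z$.

\begin{lemma}\label{lem:weights}
Put $k=2a+b$. If every line has weight at most $k$ and every irreducible conic has
weight at most $2k$, then
$$\alphahat(Z)\geq\frac{w(Z)}{k}.$$
\end{lemma}

\begin{proof}
We claim that every effective divisor $\Gamma$ satisfies
\begin{equation}\label{eq:nef}
\sum_{P\in Z}w(P)\mult_P\Gamma\;\leq\;k\deg\Gamma .
\end{equation}
Both sides are additive in $\Gamma$, so we may take $\Gamma$ to be an irreducible
curve. If $\deg\Gamma\leq2$, then $\Gamma$ is smooth and \eqref{eq:nef} is the
hypothesis. If $\deg\Gamma\geq3$, then $\Gamma$ is not a component of any line or
conic. Each of the first $a$ blocks lies on a conic, so by \eqref{eq:bezout} the
multiplicities of $\Gamma$ at its points add up to at most $2\deg\Gamma$. Each of the
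other $b$ blocks lies on a line and gives at most $\deg\Gamma$. Summing over the
blocks proves \eqref{eq:nef}.

If $\Gamma$ has multiplicity at least $m$ at every point of $Z$, then \eqref{eq:nef}
gives $m\,w(Z)\leq k\deg\Gamma$, as required.
\end{proof}

\section{Configurations of points with $\alphahat(Z)<\frac{16}{7}$}

\begin{proof}[Proof of the Main Theorem]
If $Z$ lies on a line or a conic, then the multiples of this curve give
$\alphahat(Z)\leq1$ or $\alphahat(Z)\leq2$ respectively. Also $\alphahat(Z)\geq1$,
because a multiplicity never exceeds the degree. This is a).

Suppose now that $Z$ lies on no conic. The points of $Z$ then impose linear conditions
of rank $6$ on the six-dimensional space of quadratic forms. Choosing six independent
conditions, we get points $P_1,\dots,P_6\in Z$ which lie on no conic. Call a line a
\emph{trisecant} if it contains exactly three points of $Z$. We show that the first two
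of the following three cases contradict $\alphahat(Z)<16/7$.

\medskip\noindent
\textbf{Case 1.} \emph{Some line $L$ contains at least four points of $Z$.}

As $Z$ lies on no conic, $Z\setminus L$ contains three non-collinear points $A,B,C$.
The three lines joining them meet $L$ in three points, so some $P\in Z\cap L$ lies on
none of these lines. Let $Q_1,Q_2,Q_3$ be three other points of $Z\cap L$, and take the
blocks
$$\{A,B,C,P,Q_i\}\quad(i=1,2,3)\qquad\text{and}\qquad\{P\}.$$
Then $k=7$ and $w(Z)=16$. The point $P$ has weight $4$, each of $A,B,C$ has weight $3$,
and each $Q_i$ has weight $1$; see Figure \ref{fig:weights}.

The line $L$ has weight $7$. Any other line through $P$ contains no $Q_i$ and at most
one of $A,B,C$, so it has weight at most $4+3$. A line not through $P$ contains at most
one $Q_i$ and at most two of $A,B,C$, so it has weight at most $1+3+3$. An irreducible
conic misses at least two of the collinear points $P,Q_1,Q_2,Q_3$, so it has weight at
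most $14$. Lemma \ref{lem:weights} gives $\alphahat(Z)\geq16/7$.

\medskip\noindent
\textbf{Case 2.} \emph{No four points of $Z$ are collinear, and either $|Z|\geq7$ or
some point of $Z$ lies on no trisecant.}

If $|Z|\geq7$, let $P_7$ be a seventh point of $Z$. If $|Z|=6$, number the points so that
$P_1$ lies on no trisecant, and put $P_7=P_1$. Take the blocks
$$\{P_1,\dots,P_5\}\qquad\text{and}\qquad\{P_6,P_7\}.$$
Then $k=3$ and $w(Z)=7$. In both situations a line contains $P_i$ for at most three
indices $i$, so it has weight at most $3$. A conic misses one of $P_1,\dots,P_6$, so it has
weight at most $6$. Lemma \ref{lem:weights} gives $\alphahat(Z)\geq7/3>16/7$.

\medskip\noindent
\textbf{Case 3.} \emph{No four points of $Z$ are collinear, $|Z|=6$, and every point of
$Z$ lies on a trisecant.}

There are at least two trisecants, say $L_1$ and $L_2$. They share a point of $Z$, since
otherwise the conic $L_1+L_2$ would contain $Z$. Hence they cover exactly five points of
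$Z$. Let $L_3$ be a trisecant through the sixth. Its other two points of $Z$ lie in
$L_1\cup L_2$, so $L_3$ meets $L_1$ and $L_2$ in two distinct points of $Z$. Thus $Z$
consists of the vertices of the triangle $L_1+L_2+L_3$ and one more point on each of its
lines. If these three points are not collinear, then $Z$ is a $3$-quasi star. If they lie on
a line, then that line contains no vertex, as no four points of $Z$ are collinear, and $Z$
is a $4$-star.

The values of $\alphahat(Z)$ in b) and c) are computed in Proposition \ref{prop:values}
below.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,every node/.style={font=\footnotesize}]
\draw (-0.2,0)--(5.2,0) node[above] {$L$};
\draw[dashed] (1,1)--(3,1.2)--(2,2.4)--cycle;
\fill (0.4,0) circle (2pt) node[below] {$Q_1\,(1)$};
\fill (1.7,0) circle (2pt) node[below] {$Q_2\,(1)$};
\fill (3,0) circle (2pt) node[below] {$Q_3\,(1)$};
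\fill (4.6,0) circle (2pt) node[below] {$P\,(4)$};
\fill (1,1) circle (2pt) node[left] {$A\,(3)$};
\fill (3,1.2) circle (2pt) node[right] {$B\,(3)$};
\fill (2,2.4) circle (2pt) node[above] {$C\,(3)$};
\begin{scope}[xshift=7.5cm]
\draw (0,0)--(3,0)--(1.5,2.4)--cycle;
\fill (0,0) circle (2pt) node[below] {$A\,(1)$};
\fill (3,0) circle (2pt) node[below] {$B\,(1)$};
\fill (1.5,2.4) circle (2pt) node[above] {$C\,(1)$};
\fill (2.25,1.2) circle (2pt) node[right] {$D\,(2)$};
\fill (0.75,1.2) circle (2pt) node[left] {$E\,(2)$};
\fill (1.5,0) circle (2pt) node[below] {$F\,(2)$};
\end{scope}
\end{tikzpicture}
\caption{The weights in Case 1 (left) and on a $3$-quasi star (right).}\label{fig:weights}
\end{figure}

\begin{proposition}[The two exceptional configurations]\label{prop:values}
A $4$-star has Waldschmidt constant $2$, and a $3$-quasi star has Waldschmidt constant
$\frac94$.
\end{proposition}

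\begin{proof}
Let $Z$ be a $4$-star. The sum of its four lines has multiplicity $2$ at each point of
$Z$, so
\begin{equation}\label{eq:even}
\alpha(mZ)\leq2m\quad\text{for all even }m.
\end{equation}
For the lower bound split $Z$ into three blocks of two points. Then $k=3$ and all weights
are $1$. No four points of $Z$ are collinear, and a conic has weight at most $w(Z)=6$.
Lemma \ref{lem:weights} gives $\alphahat(Z)\geq2$.

Let $Z$ be a $3$-quasi star, labelled as in Definition \ref{def:quasi}. The divisor
\begin{equation}\label{eq:nine}
2(L_{AB}+L_{BC}+L_{CA})+L_{DE}+L_{EF}+L_{FD},
\end{equation}
which is taken from \cite{DST16}, has degree $9$ and multiplicity $4$ at each point of $Z$.
Hence $\alphahat(Z)\leq9/4$. For the lower bound take the blocks
$$\{D,E,F,A,B\}\qquad\text{and}\qquad\{D,E,F,C\},$$
so that $k=4$ and $w(Z)=9$. A line through two of $D,E,F$ misses the third. It also misses
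$A,B,C$, since otherwise it would be a line of the triangle, and each of those contains only
one of $D,E,F$. So it has weight $4$. Any other line has weight at most $2+1+1$. An
irreducible conic misses one of the collinear points $A,F,B$, so it has weight at most $8$.
Lemma \ref{lem:weights} gives $\alphahat(Z)\geq9/4$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Either hypothesis gives $\alphahat(Z)\leq9/4<16/7$, so the Main Theorem applies. If
$\alphahat(Z)<9/4$, then c) is excluded. If $\alpha(mZ)=9m/4$, then $m$ is even. Since
\eqref{eq:even} holds for $4$-stars and for subsets of conics, a) and b) are excluded.
\end{proof}

The bound $16/7$ in the Main Theorem cannot be raised, as the following known example shows
(see \cite{FGHLMS17} and \cite[Section 2]{HLL24}).

\begin{example}\label{ex:sharp}
Let $L$ be one of the four lines of a $4$-star, and let $A,B,C$ be the points of the star
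off $L$. Let $Z$ be the star together with one more point $P\in L$. The divisor
\begin{equation}\label{eq:sixteen}
4L+3(L_{AB}+L_{BC}+L_{CA})+L_{PA}+L_{PB}+L_{PC}
\end{equation}
has degree $16$ and multiplicity $7$ at each point of $Z$. Together with Case 1 this gives
$\alphahat(Z)=16/7$.
\end{example}

\begin{remark}
The divisors \eqref{eq:nine} and \eqref{eq:sixteen} explain the weights in Figure
\ref{fig:weights}. For Lemma \ref{lem:weights} to be sharp, such a divisor must give equality
in \eqref{eq:nef}, so each of its lines must have weight exactly $k$. In both configurations
this determines the weights up to a common factor.
\end{remark}

\end{document}
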